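\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fac}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gml}{\mathbb{G}_{m,\mathrm{log}}}
\newcommand{\Tlog}{T_{\mathrm{log}}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
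\DeclareMathOperator{\Deg}{Deg}

\title{Log abelian varieties via formal gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's theorem that a split totally degenerate abelian variety over a complete discrete valuation field extends to a log abelian variety over the valuation ring, by a fully faithful functor. The extension is a fibre product of abelian groups modulo the period lattice, and the axioms are checked by flat descent and Hensel's lemma. Toroidal models play no part in the proof, and their algebraisation follows from it.
\end{abstract}

\maketitle

\section*{Introduction}
A degenerating abelian variety has models which are groups and models which are proper, but no model which is both. The log abelian varieties of Kajiwara, Kato and Nakayama \cite{kkn1,kkn2} combine the two properties, at the price of being sheaves rather than schemes. The first example was Kato's log Tate curve, see \cite[1.6, 1.7, 4.7]{kkn2}.

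Let $R$ be a complete discrete valuation ring, $\pi$ a uniformiser and $K=R[1/\pi]$. Zhao proved that every split totally degenerate abelian variety $A_K$ over $K$ extends to a log abelian variety $A$ over $R$, and that $A_K\mapsto A$ is fully faithful \cite[Thms.~4.1--4.3]{zhao}. He starts from Mumford's projective model, algebraises all the other toroidal models by Artin's theorems on contractions and dilatations \cite{art}, determines their log structures, and takes for $A$ a quotient of their disjoint union. The group law is then assembled from partial laws by subdividing polytopes. Kajiwara, Kato and Nakayama later obtained, within their general theory, an equivalence between log abelian varieties over $R$ and all semi-stable abelian varieties over $K$, see \cite[13.4]{kkn4} and \cite[Cor.~4.5]{kkn6}.

Here we prove Zhao's theorem without constructing any proper model. Let $p:T_K^{\an}\to A_K^{\an}$ be the uniformisation and $Y$ its kernel. For an affine log scheme $U$ with completion $\hat U$, we put
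\[
\tilde A(U)=A_K(U_K)\times_{A_K(\hat U_K)}\Tlog^{(Y)}(\hat U),
\]
and we let $A$ be the sheaf associated to $\tilde A/Y$. The group law, the two fibres and the functoriality can be read off from this formula. The main thing left to prove is that $A$ has enough sections, that is, that an analytic point $p(t)$ can be moved slightly so as to become algebraic \'etale locally. This is an application of Hensel's lemma. Beyond the uniformisation, which is also the starting point of \cite{zhao}, we need only standard facts on schemes and log structures. We use neither Mumford's models, nor Artin's theorems, nor algebraic spaces, nor polytope decompositions, and from \cite{kkn2} we take only definitions.

Several of the ideas come from elsewhere. To obtain his group law, Zhao embeds $A(B)$ in $A(B[1/\pi])\times\varprojlim A(B/\pi^n)$ \cite[Lems.~4.3, 4.4]{zhao}; our definition amounts to prescribing the image in advance. Formal gluing goes back to \cite{art,bela}. Gluing a generic fibre to a formal model is used for N\'eron models by Bosch and L\"utkebohmert \cite{bl86}, and for algebraic spaces by Achinger and Youcis \cite{ay}, who rely on Artin's contraction theorem. Inoue \cite{ino} applies formal gluing to log finite group schemes. Our approximation argument is a special case of Elkik's method \cite{elk}, see also \cite[5.4]{gr}, combined with Jouanolou's trick \cite{jou}; we give it in full. Cutting proper models out of a log abelian variety is the point of view of \cite{kkn4}.

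Section 1 fixes the notation. Section 2 contains the gluing and approximation statements, which involve no log geometry; its key point is Proposition \ref{approx}. In section 3 we define $A$ and prove the main results, Theorems \ref{structure}, \ref{main} and \ref{functor}. Section 4 is a complement, not needed for these theorems. There we deduce the algebraisation of the toroidal models \cite[Thms.~2.2, 4.1(c)]{zhao} and check that our sheaf is the same as Zhao's.

\section{Setting-up}
Write $v$ for the valuation of $K$. Give $S=\Spec R$ the log structure generated by $\pi$, and put $S_j=\Spec R/\pi^{j+1}$. The subscripts $K$ and $j$ denote base change to $K$ and to $S_j$. A scheme over $S$ carries the inverse image log structure unless another one is specified.

Sheaves are taken on the category $(\fs/S)$ of fs log schemes over $S$, for the classical \'etale topology. Restricting to affine objects, or allowing log algebraic spaces as in \cite{zhao}, does not change the category of sheaves. The objects on which $\pi$ is locally nilpotent form the subcategory $(\fs/S)'$. Words such as affine, finite, smooth and flat refer to underlying schemes. Recall that a fibre product in $(\fs/S)$ is finite over the fibre product of the underlying schemes.

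Let $A_K$ be an abelian variety of dimension $d$ over $K$, and $G$ the identity component of its N\'eron model. The scheme $G$ is smooth and quasi-projective over $S$ \cite[6.4/1]{blr}. We assume that $A_K$ is \textbf{split totally degenerate}, i.e.\ that $G_0$ is a split torus.

\begin{fac}[Uniformisation, {\cite{ray}, \cite[\S\S1--2]{bl91}}]\label{unif}
There are a split torus $T=\cHom(X,\Gm)$ over $S$, a free subgroup $Y\subset T(K)$, both of rank $d$, and an exact sequence of rigid groups
\[
0\to Y\to T_K^{\an}\xrightarrow{\,p\,}A_K^{\an}\to 0
\]
with the following properties, where $\langle x,y\rangle=x(y)\in K^\times$.
\begin{enumerate}[(a)]
\item The formal completions of $T$ and $G$ along their special fibres are isomorphic, by an isomorphism whose rigid generic fibre is the restriction of $p$.
\item There is a homomorphism $\lambda:Y\to X$ such that $\langle\lambda(y),y'\rangle$ is symmetric and $v\langle\lambda(y),y\rangle>0$ for $y\neq1$. In particular $v\langle\,,\rangle:X\times Y\to\Z$ is non-degenerate.
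\item A homomorphism $A_K\to A'_K$ of such abelian varieties lifts to a unique homomorphism $T\to T'$, and this maps $Y$ into $Y'$.
\end{enumerate}
\end{fac}

Let $\Gml(U)=\Gamma(U,M_U^{\mathrm{gp}})$ and $\Tlog=\cHom(X,\Gml)$, so that $Y\subset T(K)=\Tlog(S)$. The subgroup sheaf $\Tlog^{(Y)}$ consists of the sections $t$ such that for each $x\in X$ there are, locally, $y,y'\in Y$ with $\langle x,y\rangle\mid t(x)\mid\langle x,y'\rangle$. Here $a\mid b$ means $b/a\in M_U$. We abbreviate
\[
L=\Tlog^{(Y)},\qquad \bar L=L/T=\cHom(X,\Gml/\Gm)^{(Y)},\qquad Q=\bar L/\bar Y,
\]
where a bar over a section or a subgroup of $L$ denotes its image in $\bar L$.

Fix a basis $x_1,\dots,x_d$ of $X$. For $n\in\N$, let $P_n\subset\Tlog$ be the $T$-stable subsheaf defined by $\pi^nt(x_i)^{\pm1}\in M_U$ for all $i$. Taking these $2d$ sections as coordinates, we see that $P_n$ is represented by
\[
\Spec R[u_1,u_1',\dots,u_d,u_d']/(u_iu_i'-\pi^{2n})_{1\leq i\leq d}
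\]
with its toric log structure. It is flat and log smooth over $S$, and its log structure is trivial exactly on the generic fibre.

\begin{lem}\label{torus}
Let $U\in(\fs/S)$.
\begin{enumerate}[(a)]
\item The sheaf $L$ is the union of the $P_n$. In particular $L=T$ on $(\fs/K)$.
\item The restriction $\bar L(U)\to\bar L(U_0)$ is bijective.
\item If $U_0\neq\emptyset$, then $Y\to\bar L(U)$ is injective, and the $y\in Y$ which lie in $P_n(U)$ form the finite set $\{y:|v\langle x_i,y\rangle|\leq n\text{ for all }i\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $x\neq0$ the subgroup $v\langle x,Y\rangle$ of $\Z$ is non-zero. So the condition defining $L$ says that each $t(x)$ is locally bounded on both sides by powers of $\pi$, which is (a). The sheaf $M^{\mathrm{gp}}/\mathcal O^\times$ commutes with strict pullback, and boundedness is a condition on stalks. Hence $\bar L$ on the small \'etale site of $U$ pulls back to $\bar L$ on that of $U_0$. It vanishes on $U_K$ by (a), and (b) follows. At a point of $U_0$ we have $\pi^e\in M_U$ only for $e\geq0$. With the non-degeneracy of $v\langle\,,\rangle$, this gives (c).
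\end{proof}

\begin{defn}[{\cite[4.1]{kkn2}}]\label{lav}
A \textbf{log abelian variety} over $S$ is a sheaf of abelian groups $A$ on $(\fs/S)$ such that:
\begin{enumerate}[(1)]
\item its pullback to each geometric point of $S$ is a log abelian variety with constant degeneration;
\item \'etale locally on $S$, it is an extension of $\cHom(X,\Gml/\Gm)^{(Y)}/\bar Y$ by a semi-abelian scheme, for some admissible pairing $X\times Y\to\Gml/\Gm$ of lattices;
\item for any $U$ and any two elements of $A(U)$, their equaliser is represented by an fs log scheme finite over $U$.
\end{enumerate}
\end{defn}

We need the terms in (1) and (2) only in the following cases, which are immediate from the definitions in \cite[2.8, 3.3, 7.1]{kkn2}. An abelian variety has constant degeneration. So has $L/Y$ over $S_0$, because the map $\lambda$ of Fact \ref{unif}(b) is a polarisation of the log $1$-motive $[Y\to\Tlog]$. Finally, our pairing is admissible, because $v\langle\,,\rangle$ is non-degenerate.

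\section{Gluing and approximation}
For a finitely generated $R$-algebra $B$, let $\hat B$ be the $\pi$-adic completion; then $\hat B_K=\hat B[1/\pi]$ is an affinoid $K$-algebra. For an arbitrary $R$-algebra $B$ we \emph{define}
\[
\hat B=\varinjlim \hat B_i ,
\]
where $B_i$ runs over the finitely generated $R$-subalgebras of $B$. This is a $B$-algebra, functorial in $B$, with $\hat B/\pi=B/\pi$. It is zero if $\pi$ is invertible in $B$, and it is $B$ if $\pi$ is nilpotent in $B$.

Let $D$ be an affinoid $K$-algebra. Rigid morphisms from $\Sp D$ to an affine or projective $K$-scheme are the same as its $D$-valued points; in the projective case this holds because line bundles on $\Sp D$ are invertible $D$-modules. Hence $p$ gives a homomorphism $T(D)\to A_K(D)$, functorial in $D$. For $t\in T(D)$ we have an equality of closed subschemes of $\Spec D$
\begin{equation}\label{kernel}
\{p(t)=0\}=\coprod_{y\in Y}\{t=y\}.
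\end{equation}
Indeed, the left side contains each $\{t=y\}$, and it is the spectrum of an affinoid algebra on which $t$ factors through the discrete group $Y$. Taking $D=(\hat B_i)_K$ and passing to the colimit, we obtain a functorial homomorphism
\[
p:T(\hat B_K)\to A_K(\hat B_K)
\]
for every $R$-algebra $B$.

\begin{lem}\label{glue}
Functorially in the $R$-algebra $B$, we have $G(\hat B)=T(\hat B)$, the restriction $G(\hat B)\to A_K(\hat B_K)$ is given by $p$, and
\[
G(B)=A_K(B_K)\times_{A_K(\hat B_K)}T(\hat B).
\]
\end{lem}
\begin{proof}
By passage to the colimit we may assume $B$ finitely generated. As $G$ is quasi-projective, $G(\hat B)=\varprojlim G(B/\pi^j)$. So the first two assertions are Fact \ref{unif}(a).

For the third we use descent along the faithfully flat map $B\to B_K\times\hat B$. Let $a\in G(B_K)$ and $g\in G(\hat B)$ agree over $\hat B_K$. We must show that the two pullbacks of $g$ to $\hat B\otimes_B\hat B$ are equal. Since $G$ is separated, their equaliser is defined by an ideal $J$. This ideal lies in the kernel $I$ of the multiplication $\hat B\otimes_B\hat B\to\hat B$, and $J_K=0$ because over $K$ both pullbacks come from $a$. As a direct summand of $\hat B\otimes_B\hat B$, the $B$-module $I$ is flat, and $I/\pi I=0$. Writing $[\pi]$ for the kernel of $\pi$, we get $I[\pi]=I\otimes_BB[\pi]=0$. Hence $J=0$.
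\end{proof}

\begin{prop}\label{approx}
Let $B$ be a flat, finitely generated $R$-algebra, and let $\hat a\in A_K(\hat B_K)$. There are an \'etale covering $B\to B'$ with $B'/\pi=B/\pi$, hence with $\hat B'=\hat B$, and points $a\in A_K(B'_K)$ and $u\in T(\hat B)$ such that
\[
a=\hat a+p(u)\quad\text{in }A_K(\hat B_K).
\]
\end{prop}
\begin{proof}
Put $D=\hat B_K$. It contains $\hat B$ as an open subring. We have $B_K/\pi B=D/\pi\hat B$, and $B_K$ has dense image in $D$.

\emph{Step 1: equations.} We claim that $\hat a=c(w)$ for some morphism $c:W\to A_K$ and some $w\in W(D)$, where $W\subset\mathbb A^m_K$ is defined by equations $f=(f_1,\dots,f_r)$ whose Jacobian matrix has rank $r$ everywhere on $W$.

Embed $A_K$ in a projective space. To begin with, let $W$ be the scheme of idempotent matrices of rank one whose image is a point of $A_K$. It is affine, and it is smooth, being a bundle of affine spaces over $A_K$. The point $\hat a$ lifts to $W$, because a line subbundle of a free $D$-module has a complement. Replacing $W$ by the total space of a suitable vector bundle, we may assume that $\Omega_W$ is free. If $I$ is the ideal of $W$ in an affine space, then $I/I^2\oplus\Omega_W$ is free. So $I/I^2$ becomes free once we add $\dim W$ coordinates which vanish on $W$. By Nakayama's lemma, lifts of a basis generate $I$ after inverting some $g\in1+I$. Adding a coordinate $z_0$ and the equation $gz_0=1$ proves the claim.

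\emph{Step 2: continuity.} We claim that there is an $e$ such that $c(w')-\hat a\in p(T(\hat B))$ for all $w'\in W(D)$ with $w'-w\in\pi^e\hat B^m$.

Let $V\subset G$ be an affine open containing the zero section, with coordinates $\xi_i$ vanishing on that section. The morphism $\delta=c-\hat a:W_D\to A_K$ vanishes along $w$. So there is a function $h$ on $W_D$ with $h(w)=1$ which vanishes on the complement of $\delta^{-1}(V_K)$. Where $h$ is invertible we can write $\delta^*\xi_i=h_i/h^l$, with $h_i(w)=0$. Now $h$ and the $h_i$ are polynomials over $D$. For $w'$ close to $w$ we therefore have $h(w')\in1+\pi\hat B\subset\hat B^\times$ and $h_i(w')\in\hat B$. Then $\delta(w')$ comes from $V(\hat B)$, and the claim follows from Lemma \ref{glue}.

\emph{Step 3: Hensel's lemma.} Let $N$ be a right inverse over $D$ of the Jacobian matrix at $w$, and let $z=(z_1,\dots,z_r)$ be variables. Taylor's formula gives
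\[
\pi^{-n}f(w+\pi^nNz)=z+\sum_{|\nu|\geq2}\pi^{n(|\nu|-1)}b_\nu z^\nu,
\]
a finite sum with $b_\nu\in D^r$ independent of $n$. Fix $n$ so large that the right side lies in $z+\pi\hat B[z]^r$ and that $\pi^nN$ has entries in $\pi^e\hat B$. These are open conditions on the pair $(w,N)$. They therefore hold for some pair $(w_1,N_1)$ with entries in $B_K$ and with $w_1-w\in\pi^e\hat B^m$. Since $B_K/\pi B=D/\pi\hat B$, we get
\[
F(z):=\pi^{-n}f(w_1+\pi^nN_1z)\in z+\pi B[z]^r .
\]
Thus $B'=B[z,\det(\partial F/\partial z)^{-1}]/(F)$ is \'etale over $B$, and $B'/\pi=B/\pi$. The point $w'=w_1+\pi^nN_1z$ lies in $W(B'_K)$, and its image in $W(D)$ satisfies $w'-w\in\pi^e\hat B^m$. By Step 2 we can take $a=c(w')$. To obtain a covering, replace $B'$ by $B'\times B_K$ and extend $a$ by zero.
\end{proof}

\section{Construction of the logarithmic abelian variety}

\subsection{}
Let $U=\Spec B$ be an affine object of $(\fs/S)$, and give $\hat U=\Spec\hat B$ the log structure pulled back from $U$. By Lemma \ref{torus}(a), a section $t\in L(\hat U)$ restricts to a point $t_K\in T(\hat B_K)$. Consider the abelian group
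\begin{equation}\label{defA}
\tilde A(U)=\{(a,t)\in A_K(B_K)\times L(\hat U)\ :\ a=p(t_K)\text{ in }A_K(\hat B_K)\}.
\end{equation}
It is functorial in $U$, and $Y$ maps to it by $y\mapsto(0,y)$.

\begin{defn}
We let $A$ be the sheaf of abelian groups associated to the presheaf $U\mapsto\operatorname{Coker}(Y\to\tilde A(U))$.
\end{defn}

\begin{thm}\label{structure}
\begin{enumerate}[(a)]
\item As a sheaf of groups, $A$ restricts to $A_K$ on $(\fs/K)$ and to $\Tlog^{(Y)}/Y$ on $(\fs/S)'$.
\item There is an exact sequence $0\to G\to A\xrightarrow{\beta}Q\to0$.
\item For any $U\in(\fs/S)$ and $s\in A(U)$, the subsheaf $\{s=0\}$ of $U$ is represented by an fs log scheme finite over $U$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main}
$A$ is a log abelian variety over $S$ with generic fibre $A_K$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{structure}(a) and (b)]
If $\pi$ is invertible on $U$, then $\hat U$ is empty, so $\tilde A(U)=A_K(U)$ and $Y$ maps to zero. If $\pi$ is nilpotent on $U$, then $U_K$ is empty and $\hat U=U$, so $\tilde A(U)=L(U)$. This proves (a).

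Lemma \ref{torus}(b) gives $\bar L(\hat U)=\bar L(U_0)=\bar L(U)$. By Lemma \ref{glue}, the map $(a,t)\mapsto\bar t$ thus fits into an exact sequence
\begin{equation}\label{left}
0\to G(U)\to\tilde A(U)\to\bar L(U).
\end{equation}
The image of $Y$ in $\tilde A(U)$ injects into $\bar L(U)$: this is Lemma \ref{torus}(c) if $U_0\neq\emptyset$, and otherwise the image is zero. Dividing by $Y$ and sheafifying, we get an exact sequence $0\to G\to A\to Q$.

Every section of $Q$ is locally a pullback of the class of the tautological section $\tau\in L(P_n)$, for some $n$. Apply Proposition \ref{approx} to $\Spec B=P_n$ and $\hat a=p(\tau_K)$. We get a strict \'etale covering $P_n'=\Spec B'$ of $P_n$ and an element
\[
s_n=(a,\tau u)\in\tilde A(P'_n)
\]
lying over $\bar\tau$. Hence $\beta$ is surjective.
\end{proof}

This argument also reduces questions about sections of $A$ to a good base.

\begin{lem}\label{cover}
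Every section of $A$ is \'etale locally a pullback of the class of some $(a,t)\in\tilde A(U)$, where $U$ is affine and there is a strict smooth morphism $\tau:U\to P_n$ with $\bar t=\bar\tau$.
\end{lem}
\begin{proof}
Let $s\in A(V)$. Locally $\beta(s)$ is the pullback of $\beta(s_n)$ along a morphism $V\to P'_n$. Then $s-s_n|_V$ is a section of $G$. So $s$ is a pullback of the section $\mathrm{pr}_1+\mathrm{pr}_2^*s_n$ on $G\times_SP'_n$. Take for $U$ the affine opens of $G\times_SP'_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(c)]
The assertion is \'etale local on $U$ and stable under base change. So we may assume that $s$ is the class of $(a,t)\in\tilde A(U)$ as in Lemma \ref{cover}. Then $U$ is of finite type over $S$, and $t\in P_n(\hat U)$. Put $Z=\{s=0\}$.

We first represent $Z$. It is the union, as a sheaf, of the loci $Z_y$ on which $(a,t)$ equals $(0,y)$ in $\tilde A$, for $y\in Y$. Choose $m$ with $\tau y^{-1}\in P_m(U)$. The locus $\{\bar t=\bar y\}$ is the fibre product $U\times_{\tau y^{-1},P_m}T$, which is affine and of finite type over $U$. On this locus $(a,ty^{-1})$ is a morphism to $G$ by (\ref{left}), and $Z_y$ is the inverse image of the zero section. So $Z_y$ is also affine and of finite type over $U$. All the $Z_y$ have the same generic fibre, the closed subscheme $Z_K=\{a=0\}$ of $U_K$. For $y\neq y'$ we have $Z_y\cap Z_{y'}=Z_K$ by Lemma \ref{torus}(c). Hence $Z$ is the fs log scheme obtained by gluing the $Z_y$ along their common open subscheme $Z_K$.

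Finiteness of the underlying morphism of schemes can be checked over the flat covering $U_K\amalg\hat U$ of $U$, and it is clear over $U_K$. Let $F_y$ be the locus $\{t=y\}$ in $\hat U$. It is a pullback of the diagonal of some $P_m$, so it is finite over $\hat U$, and its coordinate ring is $\pi$-adically complete. By Lemma \ref{torus}(c), for all but finitely many $y$ the special fibre of $F_y$ is empty, and then so is $F_y$. Thus $\coprod_yF_y$ is finite over $\hat U$.

On $(\fs/S)'$ the functors $F_y$ and $Z_y$ coincide. So the coordinate ring of $F_y$ is the completion of that of $Z_y$, and we obtain a morphism of $\hat U$-schemes
\[
\varphi:\coprod_yF_y\to Z\times_U\hat U
\]
which is an isomorphism modulo every power of $\pi$. Over $K$ it is the map $\coprod_y\{t_K=y\}\to\{p(t_K)=0\}$, which is an isomorphism by (\ref{kernel}). Thus $\varphi$ is a bijective morphism between schemes locally of finite type over the noetherian scheme $\hat U$, and it induces isomorphisms of completed local rings. It is therefore \'etale, radicial and surjective, i.e.\ an isomorphism. Hence $Z\times_U\hat U$ is finite over $\hat U$.
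\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the remarks after Definition \ref{lav}, parts (a) and (b) of Theorem \ref{structure} give conditions (1) and (2). Part (c), applied to the difference of two sections, gives condition (3).
\end{proof}

\subsection{}
We now let $A_K$ vary, and write $\Deg(A_K)$ for $A$.

\begin{thm}\label{functor}
$\Deg$ is a fully faithful functor from split totally degenerate abelian varieties over $K$ to log abelian varieties over $S$, and passage to the generic fibre is a left inverse to it. The group law of $\Deg(A_K)$ is the only one which extends that of $A_K$.
\end{thm}
\begin{proof}
By Fact \ref{unif}(c), a homomorphism $f_K:A_K\to A'_K$ lifts uniquely to $T\to T'$. The induced map $\Tlog\to\Tlog'$ sends $Y$ into $Y'$, and sends $L$ into $L'$ by Lemma \ref{torus}(a). Acting on both entries in (\ref{defA}), we get a homomorphism $\Deg(f_K)$ which extends $f_K$, compatibly with composition. By Lemma \ref{rigid} below it is the only extension of $f_K$, so $\Deg$ is fully faithful. The last assertion is the same lemma applied to $A\times A=\Deg(A_K\times A_K)$.
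\end{proof}

\begin{lem}\label{rigid}
Two morphisms of sheaves of sets from $\Deg(A_K)$ to a log abelian variety $A'$ over $S$ are equal if they agree on $(\fs/K)$.
\end{lem}
\begin{proof}
By Lemma \ref{cover}, it suffices to show that two elements of $A'(U)$ which agree on $U_K$ are equal, when $U$ is strict and smooth over $P_n$. Such a $U$ is log regular. So it is normal, and $M_U$ is the sheaf of functions invertible on the dense open $U_K$ \cite[4.1, 8.2, 11.6]{kato}. The equaliser $Z\to U$ is finite, and an isomorphism over $U_K$. By normality its inverse over $U_K$ extends to a section $\epsilon:U\to Z$ of the underlying schemes. The map $\epsilon^{-1}M_Z\to\mathcal O_U$ takes values in functions invertible on $U_K$, that is, in $M_U$. So $\epsilon$ is a morphism of log schemes, and it is still a section because $M_U\to\mathcal O_U$ is injective. Hence the subsheaf $Z$ is all of $U$.
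\end{proof}

\section{Proper models as subsheaves}
The main theorem is now proved. In this section we recover from $A$ the models out of which it is built in \cite{zhao}.

View $Y$ as a lattice in $E=\Hom(X,\Q)$ by means of $v\langle\,,\rangle$. Let $\Sigma$ be a \textbf{$Y$-admissible} polytope decomposition of $E$, i.e.\ one which is stable under $Y$ and has finitely many orbits. For $\sigma\in\Sigma$, let $P_\sigma\subset L$ consist of the $t$ such that $\pi^et(x)\in M_U$ whenever $e+x\geq0$ on $\sigma$. This subsheaf is represented by the affine toric $S$-scheme of $\sigma$. The union $P_\Sigma\subset L$ is represented by the toric $S$-scheme obtained by gluing these, see \cite[IV, \S3]{kkms} and \cite[3.5]{kkn1}. It is flat and log smooth over $S$, with generic fibre $T_K$. The reduced components of its special fibre are complete toric varieties, indexed by the vertices of $\Sigma$. The group $Y$ permutes the torus orbits of the special fibre freely, so each $P_{\Sigma,j}/Y$ is a log algebraic space.

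Let $Q_\Sigma$ be the image of $P_\Sigma$ in $Q$, and put $A_\Sigma=\beta^{-1}(Q_\Sigma)\subset A$.

\begin{thm}\label{models}
The sheaf $A_\Sigma$ is represented by a proper algebraic space over $S$, whose log structure consists of the functions invertible on the generic fibre. This space has generic fibre $A_K$, and it is the unique proper algebraisation of $\varinjlim_jP_{\Sigma,j}/Y$.
\end{thm}
\begin{proof}
By Theorem \ref{structure}(a), the sheaf $A_\Sigma$ restricts to $A_K$ over $K$ and to $P_{\Sigma,j}/Y$ over $S_j$.

The map $P_\Sigma\to Q_\Sigma$ is a torsor under $Y\cdot T\subset L$. This group is strict and smooth over $S$, as it is obtained by gluing the translates $yT$ along $T_K$. Choose a quasi-compact strict \'etale $P'\to P_\Sigma$ such that $P'\to Q_\Sigma$ is surjective and lifts to $A$. This is possible because $\Sigma/Y$ is finite and $\beta$ is surjective. Then
\[
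U:=A_\Sigma\times_{Q_\Sigma}P'\cong G\times_SP'
\]
is a strict smooth covering of $A_\Sigma$.

By Theorem \ref{structure}(c), $U'=U\times_{A_\Sigma}U$ is an fs log scheme, and the morphism of underlying schemes $\underline U'\to\underline U\times_S\underline U$ is finite. It is a monomorphism over $K$ and over $S_0$, where $A_\Sigma$ is known to be representable. By Nakayama's lemma it is a closed immersion. So $\underline U'$ is a smooth closed equivalence relation, and $\underline U/\underline U'$ is a separated algebraic space, flat and of finite type over $S$. The log structure of $U$ descends to it \cite[Appendix]{ols}, and so does the description of $M_U$ recalled in the proof of Lemma \ref{rigid}. The resulting log algebraic space represents the quotient sheaf $U/U'=A_\Sigma$.

Its special fibre is separated and is covered by the images of finitely many complete toric varieties, so it is proper. By Grothendieck's existence theorem with proper supports \cite[More on Morphisms of Spaces]{stacks}, there is a closed subspace, proper over $S$, with the same formal completion as $A_\Sigma$. Its ideal vanishes near the special fibre. Since $A_\Sigma$ is flat with integral generic fibre, the ideal is zero. So $A_\Sigma$ is proper. Uniqueness follows from \cite[Tag 0A4Z]{stacks}.
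\end{proof}

Let $H\subset Y$ be a subgroup of finite index. Then $T_K^{\an}/H$ is a finite \'etale cover of $A_K^{\an}$, and is again a split totally degenerate abelian variety. Denote the objects attached to it by $p^H$, $G^H$, $A^H$, and $A^H_\Sigma$ for $H$-admissible $\Sigma$. By Theorem \ref{models}, the $A^H_\Sigma$ are the models of \cite{zhao}. The sheaf defined there is the quotient of $\coprod_{(H,\Sigma)}A^H_\Sigma$ by the relation generated by two kinds of maps. These are the natural maps $A^{H'}_{\Sigma'}\to A^H_\Sigma$, for $H'\subset H$ and $\Sigma'$ a subdivision of $\Sigma$, and the translations $A^H_\Sigma\to A^H_{y+\Sigma}$ by the sections $[y]=(p^H(y),y)\in A^H(S)$, for $y\in Y$.

\begin{cor}
The maps $A^H_\Sigma\to A$ identify this quotient with $A$.
\end{cor}
\begin{proof}
The homomorphism $G^H\to G$ is an isomorphism on special fibres and an \'etale isogeny with kernel $p^H(Y)$ on generic fibres, so it is \'etale and surjective. By Theorem \ref{structure}(b) and the snake lemma, $A^H\to A$ is surjective, with kernel generated by the $[y]$. In particular the quotient maps to $A$.

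Suppose that a section of $A$ lies over the class of a section $\tau$ of $P_n$. Choose $H$ and a decomposition $\Sigma$ into large cubes, one of which contains $[-n,n]^d$. Locally our section has a lift to $A^H$ lying over the class of $\tau$, and this lift belongs to $A^H_\Sigma$. This proves surjectivity.

Suppose that sections of $A^{H_1}_{\Sigma_1}$ and $A^{H_2}_{\Sigma_2}$ have the same image in $A$. Locally they lift to $A^H_{\Sigma_1}$ and $A^H_{\Sigma_2}$, where $H=H_1\cap H_2$. After translating the first by some $[y]$, they coincide in $A^H$. They then lie in $A^H_{y+\Sigma_1}\cap A^H_{\Sigma_2}=A^H_{\Sigma_3}$, where $\Sigma_3$ is the coarsest common subdivision of $y+\Sigma_1$ and $\Sigma_2$. So they are equivalent.
\end{proof}

\begin{rmk}
Proposition \ref{approx} approximates $\hat a$ modulo $G(\hat B)$, and uses total degeneracy only to identify this group with $T(\hat B)$. It is therefore natural to expect that (\ref{defA}), with $T$ replaced by the Raynaud extension, describes the log abelian variety of \cite[Cor.~4.5]{kkn6} for every semi-stable $A_K$. We do not prove this here.
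\end{rmk}

\end{document}
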